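\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,hyperref}

\newcommand{\alg}{\mathbf}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\assign}{:=}
\newcommand{\bs}{\backslash}
\newcommand{\lM}{\mathbin{\backslash_{\ast}}}
\newcommand{\rM}{\mathbin{/_{\!\ast}}}
\newcommand{\lS}{\mathbin{\backslash^{\!\ast}}}
\newcommand{\rS}{\mathbin{/^{\ast}}}
\newcommand{\algB}{\alg{B}}
\newcommand{\algK}{\alg{K}}
\newcommand{\algL}{\alg{L}}
\newcommand{\algM}{\alg{M}}
\newcommand{\algN}{\alg{N}}
\newcommand{\algS}{\alg{S}}
\newcommand{\algT}{\alg{T}}
\newcommand{\algW}{\alg{W}}
\newcommand{\algO}{\boldsymbol{\Omega}}
\newcommand{\SM}{\algS \bowtie \algM}
\newcommand{\SMzero}{\algS \bowtie_{0} \algM}
\newcommand{\iS}{\iota_{\scriptscriptstyle\algS}}
\newcommand{\iM}{\iota_{\scriptscriptstyle\algM}}
\newcommand{\eps}{\varepsilon}
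\newcommand{\gen}[2]{(#1 \mid #2)}
\newcommand{\R}{\mathrel{R}}
\DeclareMathOperator{\Fil}{Fil}

\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{\newline}{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{named}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{plain}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\title{Crossed bimodules and the Nagata equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  P\v{r}enosil and Tsinakis obtained an adjunction between cyclic pointed residuated bimodules and Nagata lattices, and left open the problems of turning it into an equivalence and of describing the left adjoint of the structural bimodule functor. We solve both problems without restricting the class of bimodules. Each subdirect subalgebra of a Nagata product is cut out by two maps, a boundary map in the sense of crossed modules and a derivation. This yields a categorical equivalence for all Nagata lattices, and another for all Nelson conucleus algebras. Unlike in the classical theorems of Sendlewski and Odintsov, the two maps cannot be replaced by any fixed number of designated subsets of the bimodule. A single filter does suffice for twist products of divisible commutative integral residuated lattices.
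\end{abstract}

\maketitle

\section{Introduction}

  Nagata's \emph{idealization}~\cite{nagata62} turns a bimodule $\algM$ over a ring $\alg{R}$ into a ring on the set $R \times M$, in which $\pair{a}{x} \cdot \pair{b}{y} = \pair{ab}{a \ast y + x \ast b}$. Some of its subrings are familiar: the graph of a map $e\colon R \to M$ is a subring exactly when $e$ is a derivation.

  The construction has an ordered counterpart, due to Tsinakis \& Wille~\cite{tsinakis+wille06}. If a residuated lattice $\algS$ has a residuated two-sided action on a lattice $\algM$, then the \emph{Nagata product} $\SM$ is the product lattice with the residuated multiplication
\begin{align*}
  \pair{a}{x} \circ \pair{b}{y} \assign \pair{ab}{a \ast y \vee x \ast b}.
\end{align*}
  A constant $0 \in \algM$ determines the \emph{restricted} Nagata product $\SMzero$, which consists of the pairs with $a \ast 0 \vee 0 \ast a \leq x$. The \emph{twist product} of a residuated lattice is the special case where it acts on its order dual by division.

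  P\v{r}enosil \& Tsinakis~\cite{prenosil+tsinakis25} showed that if $0$ is cyclic, then two operators $\sigma$ and $\gamma$ on the product allow one to read off the bimodule. Their main theorem, in its lattice-ordered form~\cite[Theorem~B]{prenosil+tsinakis25}, makes the (restricted) Nagata product functor right adjoint to the resulting \emph{structural bimodule} functor on the category of \emph{(restricted) Nagata lattices}. The unit of this adjunction is only an embedding. They obtain an equivalence by adding bilattice operations, but this discards all algebras other than the products themselves. They leave open how to obtain an equivalence by enriching the bimodules instead, expecting that the class of bimodules would also have to be narrowed, and how to describe the left adjoint of the structural bimodule functor. Both problems come down to one question:
\begin{align*}
  \text{Which subalgebras of a Nagata product still contain all of $\algS$ and $\algM$?}
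\end{align*}

  Answers are known for special twist products. Sendlewski~\cite{sendlewski90} represented Nelson algebras by Heyting algebras with a filter, and Odintsov~\cite{odintsov04} represented N4-lattices by Brouwerian algebras with a filter and an ideal. Busaniche \& Cignoli~\cite{busaniche+cignoli14} gave filter descriptions for certain bounded commutative integral residuated lattices; see also Aglian\`{o} \& Marcos~\cite{agliano+marcos,agliano+marcos-bounded}. Busaniche, Galatos \& Marcos~\cite{busaniche+galatos+marcos22} proved an adjunction for all Nelson conucleus algebras, and upgraded it to an equivalence for Nelson-type algebras and under some other special conditions.

  We answer the question for arbitrary bimodules. In the finite case, the subalgebras in question are precisely the sets
\begin{align*}
  N(d,e) \assign \set{\pair{a}{x}}{dx \leq a \text{ and } ea \leq x},
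\end{align*}
  where $d\colon \algM \to \algS$ and $e\colon \algS \to \algM$ are maps of the following kinds which preserve binary joins. The map $d$ is a \emph{boundary map} with $d0 \leq 1$:
\begin{align*}
  d(a \ast x) & = a \cdot dx, & d(x \ast a) & = dx \cdot a, & dx \ast y & = x \ast dy.
\end{align*}
  These are the identities defining crossed modules of rings, or quasi-ideals~\cite{drinfeld21}. The map $e$ is a \emph{derivation} with $ea \leq a \ast 0 \vee 0 \ast a$: each of $e(ab)$, $a \ast eb$, $ea \ast b$ lies below the join of the other two. This form of the Leibniz rule is known from tropical algebra~\cite{giansiracusa+mereta24}. In the infinite case the same description holds, except that the values of $d$ and $e$ are filters. We call a pointed bimodule \emph{crossed} if it comes with such a map $d$, and \emph{differential crossed} if it comes with both maps.

\begin{theoremA}[see Theorem~\ref{thm: equivalence}]
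  The category of Nagata lattices is equivalent to the category of cyclic differential crossed bimodules. The category of restricted Nagata lattices is equivalent to the category of cyclic crossed bimodules.
\end{theoremA}

  The classification of subalgebras does not use cyclicity. The equivalence also survives without it, provided that the bimodule operations are added to the signature (Theorem~\ref{thm: noncyclic}). It can moreover be put in the form chosen by Odintsov, using two semilattices $\algT(\algB)$ and $\algO(\algB)$ which we attach to each pointed bimodule $\algB$.

\begin{theoremB}[see Theorem~\ref{thm: left adjoint}]
  Nagata lattices are equivalent to cyclic pointed bimodules $\algB$ equipped with a filter of $\algT(\algB)$ and an ideal of $\algO(\algB)$. In the restricted case only the filter is needed. The left adjoint of the structural bimodule functor chooses the least filter and the least ideal.
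\end{theoremB}

  One would like to go further, and to find the filter and the ideal inside the bimodule itself, as in the earlier results, together with a closed formula for the left adjoint. Neither is possible.

\begin{theoremC}[see Theorems~\ref{thm: counting} and~\ref{thm: undefinable}]
  The largest number of non-isomorphic restricted Nagata lattices which share a structural bimodule with $|S|, |M| \leq n$ is $n^{(1-o(1))n}$. Hence no fixed number of subsets of $S$ and $M$ can determine a restricted Nagata lattice. Moreover, the left adjoint is not first-order definable.
\end{theoremC}

  Specializing to twist products, we obtain an equivalence for all Nelson conucleus algebras (Theorem~\ref{thm: nca}). We also show that Sendlewski's description by a single filter extends to all divisible commutative integral residuated lattices (Theorem~\ref{thm: divisible}).

  We work with lattice-ordered structures throughout. The adjunction of~\cite{prenosil+tsinakis25} also has a version for posemigroups, but there the subalgebras can be essentially arbitrary sets of pairs (Fact~\ref{fact: posemigroups}), so that no comparable description exists.

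\section{Bimodules and Nagata lattices}

  This section recalls the material that we need from~\cite{prenosil+tsinakis25,tsinakis+wille06}. A \emph{residuated $\ell$-semigroup} is a lattice with an associative multiplication and two divisions such that $b \leq a \bs c \iff ab \leq c \iff a \leq c / b$. It is a \emph{residuated lattice} if it also has a multiplicative unit~$1$. Products, actions, and divisions bind more tightly than meets and joins.

  By a \emph{bimodule} $\algB = \pair{\algS}{\algM}$ we mean what~\cite{prenosil+tsinakis25} calls a doubly residuated $\ell$-bimodule. It consists of a residuated $\ell$-semigroup $\algS$, with elements $a, b, c$, a lattice $\algM$, with elements $x, y, z$, and two actions with values in $\algM$ such that
\begin{align*}
  ab \ast x & = a \ast (b \ast x), & x \ast ab & = (x \ast a) \ast b, & (a \ast x) \ast b & = a \ast (x \ast b).
\end{align*}
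  The actions come with four residuals, the upper star marking those with values in~$\algS$:
\begin{align*}
  x \leq a \lM y & \iff a \ast x \leq y \iff a \leq y \rS x, \\
  x \leq y \rM a & \iff x \ast a \leq y \iff a \leq x \lS y.
\end{align*}
  Homomorphisms of bimodules preserve all of these operations. The \emph{mirror image} of a statement is obtained by reversing multiplication and interchanging the two actions. Our definitions are invariant under this symmetry, so we only prove one statement out of each mirror pair.

  The \emph{Nagata product} $\SM$ is the residuated $\ell$-semigroup on the lattice $\algS \times \algM$ with the operations
\begin{align*}
  \pair{a}{x} \circ \pair{b}{y} & \assign \pair{ab}{a \ast y \vee x \ast b}, \\
  \pair{a}{x} \bs \pair{b}{y} & \assign \pair{a \bs b \wedge x \lS y}{a \lM y}, \\
  \pair{b}{y} / \pair{a}{x} & \assign \pair{b / a \wedge y \rS x}{y \rM a}.
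\end{align*}

  In a \emph{pointed} bimodule, $\algS$ is a residuated lattice whose unit acts as the identity on both sides, and $\algM$ has a constant $0$. Homomorphisms then also preserve $1$ and $0$. The bimodule is \emph{cyclic} if $a \ast 0 = 0 \ast a$ for all $a$. In each pointed bimodule we put
\begin{align*}
  \eps a & \assign a \ast 0 \vee 0 \ast a, & \kappa x & \assign 0 \lS x \wedge x \rS 0,
\end{align*}
  so that $\eps a \leq x \iff a \leq \kappa x$. We further define
\begin{align*}
  \sigma \pair{a}{x} \assign \iS a & \assign \pair{a}{\eps a}, & \gamma \pair{a}{x} \assign \iM x & \assign \pair{\kappa x}{x}.
\end{align*}
  The Nagata product of a pointed bimodule is taken to include the operations $\sigma$, $\gamma$ and the constants $\iS 1 = \pair{1}{0}$ and $\iM 0$. The \emph{restricted Nagata product} $\SMzero$ is its subalgebra $\set{\pair{a}{x}}{\eps a \leq x}$. A subalgebra is \emph{full} if it contains each $\iS a$ and each $\iM x$.

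\begin{definition}[Nagata lattices]
  A \emph{(restricted) Nagata lattice} is an algebra which embeds into the (restricted) Nagata product of a cyclic pointed bimodule.
\end{definition}

  In~\cite{prenosil+tsinakis25} these algebras are introduced by quasi-equations, and the embedding is part of the main theorem. Taking it as the definition makes our proofs independent of the choice of axioms. The next two statements are essentially contained in~\cite{prenosil+tsinakis25}.

\begin{fact} \label{fact: terms}
  In a cyclic pointed bimodule, $\iS(a \star b) = \sigma(\iS a \star \iS b)$ for each binary operation $\star$ of $\algS$, and $\iM(x \star y) = \gamma(\iM x \star \iM y)$ for $\star \in \{ \wedge, \vee \}$. Moreover, the following equations and their mirror images hold:
\begin{gather*}
  \iM(a \ast x) = \gamma(\iS a \circ \iM x), \qquad \iM(a \lM x) = \gamma(\iS a \bs \iM x), \\
  \iS(x \lS y) = \sigma(\iM x \bs \iM y).
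\end{gather*}
\end{fact}

\begin{proof}
  Compare the relevant components, using the inequalities $\eps a \ast (a \bs b) \leq \eps b$, $\eps a \ast \kappa x \leq a \ast x$, and $\kappa x \cdot (x \lS y) \leq \kappa y$. These follow from $\eps a = a \ast 0 = 0 \ast a$ and $\kappa x = 0 \lS x$.
\end{proof}

  The terms in this fact turn the images of $\sigma$ and $\gamma$ in a Nagata lattice into its \emph{structural bimodule}. The structural bimodule of a full subalgebra of $\SM$ is thus isomorphic to $\pair{\algS}{\algM}$.

\begin{lemma} \label{lemma: reduction}
  Each (restricted) Nagata lattice is isomorphic to a full subalgebra of the (restricted) Nagata product of a cyclic pointed bimodule. Each homomorphism between two such full subalgebras has the form $\pair{a}{x} \mapsto \pair{ha}{hx}$ for a unique homomorphism $h$ of pointed bimodules.
\end{lemma}

\begin{proof}
  Let $\algN$ be a subalgebra of a Nagata product, and let $S$ and $M$ be its two projections. Since $\algN$ is closed under $\sigma$ and $\gamma$, we have $a \in S$ if and only if $\iS a \in \algN$, and $x \in M$ if and only if $\iM x \in \algN$. By Fact~\ref{fact: terms}, $S$ and $M$ form a pointed sub-bimodule, and $\algN$ is full in its (restricted) Nagata product.

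  A homomorphism $f$ of full subalgebras commutes with $\sigma$ and $\gamma$. We may therefore define $h$ by $f(\iS a) = \iota_{\scriptscriptstyle\algS'}(ha)$ and $f(\iM x) = \iota_{\scriptscriptstyle\algM'}(hx)$, and then $f\pair{a}{x} = \pair{ha}{hx}$. This $h$ is a homomorphism by Fact~\ref{fact: terms}. It is unique because full subalgebras project onto both sorts.
\end{proof}

\section{Subdirect subalgebras of the Nagata product}

  A subalgebra of the residuated $\ell$-semigroup $\SM$ is \emph{subdirect} if it projects onto both $S$ and $M$. We now classify such subalgebras. No constants are involved:
\begin{align*}
  \textbf{$\pair{\algS}{\algM}$ is an arbitrary bimodule throughout this section.}
\end{align*}
  Describing a sublattice of a product by two monotone constraints is an old idea; see Topkis~\cite{topkis76} and Wille~\cite{wille76}. Our task is to determine what multiplication and division require of these constraints.

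  Let $\Fil \algS$ be the set of non-empty lattice filters of $\algS$, including $S$ itself, ordered by \emph{reverse} inclusion. Binary joins in $\Fil \algS$ are intersections. We identify each element with its principal filter, so $F \leq a$ means $a \in F$, and a filter is determined by its upper bounds in $\algS$. The same conventions apply to $\Fil \algM$. For finite lattices, $\Fil \algS = \algS$ and $\Fil \algM = \algM$.

  Products and actions extend to the case where one argument is a filter. For instance, $a \cdot F$ is the upward closure of $\set{ab}{b \in F}$, which is a filter because this set is down-directed. The residuation laws remain valid: for $F \in \Fil \algS$ and $G \in \Fil \algM$,
\begin{gather*}
  a \cdot F \leq b \iff F \leq a \bs b, \qquad x \ast F \leq y \iff F \leq x \lS y, \\
  a \ast G \leq y \iff G \leq a \lM y,
\end{gather*}
  and likewise for the mirror images.

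\begin{definition}[Boundary maps and derivations]
  A \emph{boundary map} is a map $d\colon \algM \to \Fil \algS$ which preserves binary joins and satisfies
\begin{align*}
  d(a \ast x) & = a \cdot dx, & d(x \ast a) & = dx \cdot a, & dx \ast y & = x \ast dy.
\end{align*}
  A \emph{derivation} is a map $e\colon \algS \to \Fil \algM$ which preserves binary joins and for which each of $e(ab)$, $a \ast eb$, $ea \ast b$ lies below the join of the other two. Given such maps, we put $N(d,e) \assign \set{\pair{a}{x}}{dx \leq a \text{ and } ea \leq x}$.
\end{definition}

\begin{proposition}[Subalgebras arising from boundary maps and derivations] \label{prop: closure}
  The set $N(d,e)$ is closed under meets, joins, products, and both divisions.
\end{proposition}

\begin{proof}
  Let $\pair{a}{x}, \pair{b}{y} \in N(d,e)$. Closure under joins and meets holds because $d$ and $e$ preserve joins, are therefore isotone, and have filters as values. For products,
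\begin{align*}
  d(a \ast y \vee x \ast b) & = a \cdot dy \vee dx \cdot b \leq ab, \\
  e(ab) & \leq a \ast eb \vee ea \ast b \leq a \ast y \vee x \ast b.
\end{align*}
  Now let $\pair{c}{z} \assign \pair{a}{x} \bs \pair{b}{y}$, so that $ac \leq b$, $x \ast c \leq y$, and $a \ast z \leq y$. Then
\begin{align*}
  a \cdot dz & = d(a \ast z) \leq dy \leq b, \\
  x \ast dz & = dx \ast z \leq a \ast z \leq y, \\
  a \ast ec & \leq e(ac) \vee ea \ast c \leq eb \vee x \ast c \leq y.
\end{align*}
  The first two lines give $dz \leq a \bs b \wedge x \lS y = c$. The third gives $ec \leq a \lM y = z$. The other division is the mirror image.
\end{proof}

\begin{theorem}[Classification of subdirect subalgebras] \label{thm: subdirect}
  Each subdirect subalgebra $\algN$ of $\SM$ has the form $N(d,e)$ for a unique boundary map $d$ and a unique derivation $e$. They are given by
\begin{align*}
  dx \leq a & \iff a' \leq a \text{ and } x \leq x' \text{ for some } \pair{a'}{x'} \in \algN, \\
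  ea \leq x & \iff a \leq a' \text{ and } x' \leq x \text{ for some } \pair{a'}{x'} \in \algN.
\end{align*}
\end{theorem}

\begin{proof}
  Define $d$ and $e$ by these conditions, and call $\pair{a'}{x'}$ a \emph{witness}. Since $\algN$ is a subdirect sublattice, $dx$ and $ea$ are non-empty filters, and $d$ and $e$ preserve binary joins.

  In either condition, we may choose the witness so that $a' = a$, or alternatively so that $x' = x$. Indeed, take $\pair{a}{y}, \pair{b}{x} \in \algN$. A witness for $dx \leq a$ can be replaced by its join with $\pair{a}{y}$ or its meet with $\pair{b}{x}$. A witness for $ea \leq x$ can be replaced by its meet with $\pair{a}{y}$ or its join with $\pair{b}{x}$.

  Clearly $\algN \subseteq N(d,e)$. If $\pair{a}{x} \in N(d,e)$, there are $\pair{a'}{x}, \pair{a}{x'} \in \algN$ with $a' \leq a$ and $x' \leq x$. Their join is $\pair{a}{x}$. Hence $\algN = N(d,e)$.

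  We show that $d$ is a boundary map. For $\pair{a}{y}, \pair{b}{x} \in \algN$, the product $\pair{a}{y} \circ \pair{b}{x}$ witnesses $d(a \ast x) \leq ab$. Letting $b$ vary, we get $d(a \ast x) \leq a \cdot dx$. Next, for $\pair{a}{y}, \pair{c}{a \ast x} \in \algN$, the algebra $\algN$ contains
\begin{align*}
  \pair{a}{y} \bs \pair{c}{a \ast x} = \pair{a \bs c \wedge y \lS (a \ast x)}{a \lM (a \ast x)}.
\end{align*}
  The second component lies above $x$, so $dx$ lies below the first. That is,
\begin{align*}
  a \cdot dx \leq c \qquad \text{and} \qquad y \ast dx \leq a \ast x.
\end{align*}
  Fixing $a, x$ and letting $c$ vary gives $a \cdot dx \leq d(a \ast x)$. Fixing $x, y$ and letting $a$ vary gives $y \ast dx \leq dy \ast x$. In both cases subdirectness supplies the remaining element. Together with their mirror images, these inequalities are the three required identities.

  We show that $e$ is a derivation. Suppose that $ea \ast b \leq z$, and choose $\pair{a}{x} \in \algN$ with $x \ast b \leq z$. If also $a \ast eb \leq z$, choose $\pair{b}{y} \in \algN$ with $a \ast y \leq z$. Then $\pair{a}{x} \circ \pair{b}{y}$ witnesses $e(ab) \leq z$. If instead $e(ab) \leq z$, choose $\pair{c}{z} \in \algN$ with $ab \leq c$. The first component of
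\begin{align*}
  \pair{a}{x} \bs \pair{c}{z} = \pair{a \bs c \wedge x \lS z}{a \lM z}
\end{align*}
  lies above $b$, so $eb \leq a \lM z$, that is, $a \ast eb \leq z$. This proves two of the three inequalities. The third is the mirror image of the second.

  Finally, suppose that $\algN = N(d',e')$. Since $d'$ is isotone, $dx \leq a$ implies $d'x \leq a$. Conversely, if $d'x \leq a$, take $\pair{b}{x} \in \algN$. Then $\pair{a \wedge b}{x} \in N(d',e') = \algN$, so $dx \leq a$. Thus $d' = d$. The same argument with the two components interchanged gives $e' = e$.
\end{proof}

\section{The Nagata equivalence}

  In general, $d$ and $e$ have to be compatible for $N(d,e)$ to be subdirect. For full subalgebras over a pointed bimodule, they turn out to be independent of each other.

\begin{fact}
  In each pointed bimodule, $\eps$ is a derivation.
\end{fact}

\begin{proof}
  It preserves joins because the actions are residuated. The elements $\eps(ab)$, $a \ast \eps b$, $\eps a \ast b$ are the three pairwise joins of $ab \ast 0$, $a \ast 0 \ast b$, and $0 \ast ab$.
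\end{proof}

\begin{proposition}[Classification of full subalgebras] \label{prop: full}
  Let $\pair{\algS}{\algM}$ be a pointed bimodule, not necessarily cyclic. The full subalgebras of $\SM$ correspond bijectively, via $\pair{d}{e} \mapsto N(d,e)$, to the pairs consisting of a boundary map with $d0 \leq 1$ and a derivation with $e \leq \eps$. Moreover, $N(d,e) \subseteq \SMzero$ if and only if $e = \eps$.
\end{proposition}

\begin{proof}
  A full subalgebra is subdirect, so it equals $N(d,e)$ for a unique pair $d, e$. It contains $\pair{1}{0}$ and each $\pair{a}{\eps a}$, so $d0 \leq 1$ and $e \leq \eps$.

  Conversely, assume these two inequalities. Then $d(\eps a) = a \cdot d0 \vee d0 \cdot a \leq a$, so $\iS a \in N(d,e)$. Also
\begin{align*}
  0 \ast dx = d0 \ast x \leq x \qquad \text{and} \qquad dx \ast 0 = x \ast d0 \leq x,
\end{align*}
  so $dx \leq \kappa x$. Since $e(\kappa x) \leq \eps(\kappa x) \leq x$, we get $\iM x \in N(d,e)$. In particular, $N(d,e)$ contains the constants and all values of $\sigma$ and $\gamma$. It is a full subalgebra by Proposition~\ref{prop: closure}.

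  If $N(d,e) \subseteq \SMzero$, then a witness for $ea \leq x$ shows that $\eps a \leq x$. Hence $\eps \leq e$, and so $e = \eps$. The converse is clear.
\end{proof}

\begin{definition}[Crossed bimodules]
  A \emph{crossed bimodule} $\pair{\algB}{d}$ is a pointed bimodule with a boundary map such that $d0 \leq 1$. A \emph{differential crossed bimodule} $\langle \algB, d, e \rangle$ has in addition a derivation $e \leq \eps$. Morphisms are homomorphisms $h$ of pointed bimodules such that
\begin{align*}
  dx \leq a & \implies d'(hx) \leq ha, & ea \leq x & \implies e'(ha) \leq hx,
\end{align*}
  the second condition being omitted for crossed bimodules.
\end{definition}

\begin{theorem}[Equivalence for Nagata lattices] \label{thm: equivalence}
  The functor $\langle \algB, d, e \rangle \mapsto N(d,e)$, acting componentwise on morphisms, is an equivalence from the category of cyclic differential crossed bimodules to the category of Nagata lattices. The functor $\pair{\algB}{d} \mapsto N(d,\eps)$ is an equivalence from the category of cyclic crossed bimodules to the category of restricted Nagata lattices. In both cases the structural bimodule functor corresponds to the functor which forgets $d$ and $e$.
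\end{theorem}

\begin{proof}
  The functors are essentially surjective by Lemma~\ref{lemma: reduction} and Proposition~\ref{prop: full}. A homomorphism $h$ of pointed bimodules induces a homomorphism of Nagata products. If $h$ is a morphism, then this map sends $N(d,e)$ into $N(d',e')$. Conversely, if it does so, then it sends witnesses to witnesses, so $h$ is a morphism. For $e = \eps$ and $e' = \eps$ the second condition on morphisms holds automatically. The functors are therefore full and faithful by Lemma~\ref{lemma: reduction}. The last claim holds because $\pair{\iS}{\iM}$ is a natural isomorphism from $\algB$ onto the structural bimodule of $N(d,e)$.
\end{proof}

  Cyclicity was only needed to express the bimodule operations by terms. We can instead \emph{expand} the Nagata product by one operation for each binary operation of the bimodule. The new operation reads its arguments from the appropriate components and returns its value through $\iS$ or $\iM$. For example, the left action contributes the operation sending $\pair{a}{x}$ and $\pair{b}{y}$ to $\iM(a \ast y)$.

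\begin{theorem}[Equivalence without cyclicity] \label{thm: noncyclic}
  The category of differential crossed bimodules (of crossed bimodules) is equivalent to the category of algebras which embed into the expanded (restricted) Nagata product of a pointed bimodule.
\end{theorem}

\begin{proof}
  The new operations replace the terms of Fact~\ref{fact: terms} in the proof of Lemma~\ref{lemma: reduction}. Their values belong to each full subalgebra, so Proposition~\ref{prop: full} and the proof of Theorem~\ref{thm: equivalence} apply unchanged.
\end{proof}

  The expansion cannot be omitted. Let $\algS$ be the Heyting chain $\bot < u < 1$ and let $\algM$ be the chain $\bot < 0$. Put $1 \ast x = x \ast 1 = x \ast u = x$, and let all other values of the actions be $\bot$. In the original signature, $\{ \pair{u}{0}, \pair{1}{0} \}$ is a subalgebra of $\SMzero$. It is the Nagata product of the chain $u < 1$ acting on the trivial lattice $\{ 0 \}$. But its inclusion does not come from a homomorphism of bimodules, because $u \ast 0 = \bot$ in~$\algM$.

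\section{Filters, ideals, and the left adjoint}

  By residuation, the axioms for $d$ and $e$ become conditions on the relations $dx \leq a$ and $ea \leq x$. These conditions are presentations of two semilattices.

\begin{definition}[The semilattices $\algT(\algB)$ and $\algO(\algB)$] \label{def: semilattices}
  Given a pointed bimodule $\algB$, let $\algT(\algB)$ be the meet semilattice with top element $\top$ presented by generators $[a,x]$ and the relations
\begin{align*}
  [a \wedge b, x] & = [a,x] \wedge [b,x], & [a, x \vee y] & = [a,x] \wedge [a,y], \\
  [a, b \ast x] & = [b \bs a, x], & [a, x \ast b] & = [a / b, x], \\
  [x \lS y, z] & = [y \rS z, x], & [1,0] & = \top.
\end{align*}
  Let $\algO(\algB)$ be the join semilattice with bottom element $\bot$ presented by generators $\gen{a}{x}$, the relations
\begin{gather*}
  \gen{a \vee b}{x} = \gen{a}{x} \vee \gen{b}{x}, \qquad \gen{a}{x \wedge y} = \gen{a}{x} \vee \gen{a}{y}, \\
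  \gen{a}{\eps a} = \bot,
\end{gather*}
  and the relations stating that each of $\gen{ab}{x}$, $\gen{b}{a \lM x}$, $\gen{a}{x \rM b}$ lies below the join of the other two.
\end{definition}

  Homomorphisms of pointed bimodules preserve these relations, so $\algT$ and $\algO$ are functors. Filters and ideals of semilattices are understood to be non-empty.

\begin{fact} \label{fact: filters}
  The conditions
\begin{align*}
  dx \leq a & \iff [a,x] \in F, & ea \leq x & \iff \gen{a}{x} \in I
\end{align*}
  define order-reversing bijections between boundary maps with $d0 \leq 1$ and filters $F$ of $\algT(\algB)$, and between derivations $e \leq \eps$ and ideals $I$ of $\algO(\algB)$.
\end{fact}

\begin{proof}
  Filters of $\algT(\algB)$ amount to top-preserving homomorphisms into the two-element semilattice, hence to assignments of truth values to the generators which respect the relations. The first relation says that each $dx$ is a filter or empty. It is not empty, since $[0 \lS x, x] = [x \rS x, 0] \geq [1,0] = \top$. The second says that $d$ preserves joins. The third says that $d(b \ast x) \leq a \iff b \cdot dx \leq a$, and the fourth is its mirror image. The fifth says that $x \ast dz \leq y \iff dx \ast z \leq y$. The sixth says that $d0 \leq 1$.

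  Similarly, the displayed relations of $\algO(\algB)$ say that $e$ is a join-preserving map into $\Fil \algM$ with $e \leq \eps$. The three generators in the remaining relations lie in $I$ exactly when $x$ is an upper bound of $e(ab)$, of $a \ast eb$, and of $ea \ast b$, respectively.
\end{proof}

\begin{theorem}[The left adjoint of the structural bimodule functor] \label{thm: left adjoint}
  The category of Nagata lattices is equivalent to the category of triples $\langle \algB, F, I \rangle$, where $\algB$ is a cyclic pointed bimodule, $F$ is a filter of $\algT(\algB)$, and $I$ is an ideal of $\algO(\algB)$. Morphisms are homomorphisms $h$ such that $\algT(h)[F] \subseteq F'$ and $\algO(h)[I] \subseteq I'$. The restricted Nagata lattices correspond to the triples with $I = \{ \bot \}$. On both categories, the structural bimodule functor has the left adjoint
\begin{align*}
  \algB \mapsto \set{\pair{a}{x} \in \SMzero}{[a,x] = \top},
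\end{align*}
  whose value is the least full subalgebra of $\SM$.
\end{theorem}

\begin{proof}
  Each element of $F$ is a finite meet of generators which lie in $F$, and dually for $I$. The conditions on morphisms are therefore those of Theorem~\ref{thm: equivalence}, and the equivalence follows from Fact~\ref{fact: filters}. The least ideal corresponds to the largest derivation below $\eps$, which is $\eps$ itself. Each homomorphism $\algB \to \algB'$ is a morphism $\langle \algB, \{ \top \}, \{ \bot \} \rangle \to \langle \algB', F', I' \rangle$ for all $F'$ and $I'$. Hence $\algB \mapsto \langle \algB, \{ \top \}, \{ \bot \} \rangle$ is left adjoint to the forgetful functor, and this triple corresponds to the displayed algebra.
\end{proof}

  The adjunction of~\cite{prenosil+tsinakis25} is the opposite extreme: the right adjoint chooses $F = \algT(\algB)$, together with $I = \algO(\algB)$ in the unrestricted case.

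\section{Twist products}

  Let $\algL$ be a residuated lattice with a constant $0$ such that $a \bs 0 = 0 / a$ for all $a$. It acts on its order dual by $a \ast x \assign x / a$ and $x \ast a \assign a \bs x$. This is a cyclic pointed bimodule with $x \lS y = x / y$ and $y \rS x = y \bs x$. Its restricted Nagata product is the \emph{restricted twist product}
\begin{align*}
  \algL^{\bowtie}_{0} = \set{\pair{a}{x}}{ax \leq 0},
\end{align*}
  which carries the involution ${\sim}\pair{a}{x} \assign \pair{x}{a}$. In this section, inequalities and lattice operations on components refer to $\algL$ rather than to its dual.

\begin{definition}[Balanced relations]
  A \emph{balanced relation} on $\pair{\algL}{0}$ is a symmetric relation $R$ such that $1 \R 0$ and
\begin{align*}
  a \R (x \wedge y) & \iff a \R x \text{ and } a \R y, & a \R (x / b) & \iff (b \bs a) \R x.
\end{align*}
\end{definition}

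  Busaniche et al.~\cite{busaniche+galatos+marcos22} proved that the \emph{Nelson conucleus algebras} are, up to isomorphism, the subalgebras of the involutive residuated lattices $\algL^{\bowtie}_{0}$ which contain the image of $\sigma$, equipped with the operation $\sigma$.

\begin{theorem}[Equivalence for Nelson conucleus algebras] \label{thm: nca}
  The full subalgebras of $\algL^{\bowtie}_{0}$ are the sets $\set{\pair{a}{x}}{ax \leq 0 \text{ and } a \R x}$, where $R$ is a uniquely determined balanced relation. The category of Nelson conucleus algebras is equivalent to the category of triples $\langle \algL, 0, R \rangle$, with $0$ cyclic and $R$ balanced, whose morphisms are the homomorphisms of pointed residuated lattices which preserve $R$.
\end{theorem}

\begin{proof}
  Write $a \R x$ for $[a,x] \in F$. The third, fourth, and fifth relations of $\algT(\algB)$ become
\begin{gather*}
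  a \R (x / b) \iff (b \bs a) \R x, \qquad a \R (b \bs x) \iff (a / b) \R x, \\
  (x / y) \R z \iff (y \bs z) \R x.
\end{gather*}
  For $y = 1$ the last one says that $R$ is symmetric. For symmetric $R$, the three conditions are equivalent, and so are the two lattice conditions. The first claim thus follows from Proposition~\ref{prop: full} and Fact~\ref{fact: filters}.

  In particular, full subalgebras are closed under $\sim$. Since $\iM x = {\sim} \iS x$, they are exactly the subalgebras in the representation quoted above. A homomorphism $f$ between them which preserves $\sigma$ and $\sim$ also preserves $\gamma = {\sim}\sigma{\sim}$ and the constant $\iM 0 = \gamma\pair{1}{0}$. It therefore acts componentwise, and its two components agree because it preserves $\sim$. So $f$ comes from a single homomorphism of pointed residuated lattices. Conversely, each such homomorphism acts on the bimodules, and we conclude as in Theorem~\ref{thm: equivalence}.
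\end{proof}

  In good cases $R$ can be read off from a filter. For the rest of this section, let $\algL$ be commutative, integral ($a \leq 1$), and \emph{divisible}: $a \wedge b = a (a \to b)$, where $\to$ denotes both divisions. The constant $0$ is arbitrary. Such an algebra is a \emph{Wajsberg hoop} if it satisfies $(a \to b) \to b = a \vee b$. Let $\algW \assign \algL / \theta$ be the largest quotient of $\algL$ which is a Wajsberg hoop. Put
\begin{align*}
  a \oplus b \assign (a \to ab) \to b,
\end{align*}
  and let $\algW^{\oplus}$ be the meet subsemilattice of $\algW$ generated by the values of $\oplus$.

\begin{theorem}[Twist products of divisible residuated lattices] \label{thm: divisible}
  The full subalgebras of $\algL^{\bowtie}_{0}$ correspond bijectively to the filters $F$ of $\algW^{\oplus}$, via
\begin{align*}
  F \mapsto \set{\pair{a}{x}}{ax \leq 0 \text{ and } (a \oplus x) / \theta \in F}.
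\end{align*}
\end{theorem}

  If $\algL$ is Brouwerian, then $\algW^{\oplus} = \algW$ is a generalized Boolean algebra and $\oplus$ is its join. We thus recover the filter descriptions for Nelson and Nelson-type algebras~\cite{sendlewski90,busaniche+galatos+marcos22}. If $\algL$ is bounded, then $\algW^{\oplus} = \algW$ is an MV-algebra. In that case the theorem overlaps with results of~\cite{busaniche+cignoli14,busaniche+galatos+marcos22,agliano+marcos-bounded}.

  We write $a^{z} \assign a \to z$. The first claim of the next lemma is the Glivenko property of hoops~\cite{cignoli+torrens04}.

\begin{lemma} \label{lemma: glivenko}
  Let $v \leq u$ and $g \assign u^{vv} \to u$. Then $g^{z} = z$ for each $z \leq v$, and $g \wedge u^{vv} = u$.
\end{lemma}

\begin{proof}
  By divisibility, $g \cdot u^{vv} = u$. Since $u^{v} \leq g$, we have $g^{v} \leq u^{vv}$, so
\begin{align*}
  g^{v} = u^{vv} \cdot (u^{vv} \to g^{v}) = u^{vv} \cdot (g \cdot u^{vv})^{v} = u^{vv} \cdot u^{v} \leq v.
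\end{align*}
  Thus $g^{v} = v$, and $gv = g \wedge v = v$. For $z \leq v$ we have $g^{z} \leq v$, so $g^{z} = v (v \to g^{z})$. Hence $g^{z} = g \cdot g^{z} \leq z$, and equality holds by integrality. Finally, $g \to u^{vv} = u^{v} \to g^{v} = u^{vv}$, so $g \wedge u^{vv} = g \cdot u^{vv} = u$.
\end{proof}

\begin{lemma} \label{lemma: descent}
  Each balanced relation on $\algL$ is the preimage of one on $\algW$.
\end{lemma}

\begin{proof}
  From $(z \to z) \R 0$ we get $z \R (z \to 0)$, and hence $z \R 1$, for each $z$. Then $(a \to a) \R z$ gives $a \R a^{z}$ for all $a$ and $z$. We claim that
\begin{align} \label{eq: regular}
  a^{zz} \R b \implies a \R b \qquad \text{whenever } z \leq a \wedge b.
\end{align}
  Indeed, let $g \assign a^{zz} \to a$. By Lemma~\ref{lemma: glivenko}, $g^{z} = z$, so $g \R z$ and $g \R b$. Together with $a^{zz} \R b$ and $g \wedge a^{zz} = a$, this gives $a \R b$.

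  Let $E$ be the set of all $g$ such that $(g \to a) \R b$ implies $a \R b$ for all $a, b$. It is an upset which contains $1$ and is closed under products, so it is the class of $1$ of a congruence. It contains $g \assign u^{vv} \to u$ whenever $v \leq u$. To see this, suppose that $(g \to a) \R b$, and put $z \assign v \wedge a \wedge b$. Then $(g \to a) \cdot a^{z} \leq g^{z} = z$, so $g \to a \leq a^{zz}$, and \eqref{eq: regular} applies.

  Taking $u \assign a \vee b$ and $v \assign b$, we see that the quotient by $E$ is a Wajsberg hoop. Hence $a \mathrel{\theta} a'$ implies that $g \assign a' \to a \in E$. Since $a' \leq g \to a$, it follows that $a' \R b$ implies $a \R b$. Thus $R$ is invariant under $\theta$, and its image in $\algW$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: divisible}]
  Preimages of balanced relations are balanced, so by Theorem~\ref{thm: nca} and Lemma~\ref{lemma: descent} we may assume that $\algL = \algW$. Each Wajsberg hoop embeds into an MV-algebra~\cite{blok+ferreirim00}. There $a \to ab = \neg a \vee b$, so $a \oplus b = \neg a \to b$ is the MV-sum. Consequently, $\oplus$ is commutative, distributes over meets, and satisfies $1 \oplus b = 1$ and $a \oplus (b \to x) = (b \to a) \oplus x$. The relation $a \oplus x \in F$ is therefore balanced for each filter $F$ of $\algW^{\oplus}$. It determines $F$, because $F$ is generated by the sums which it contains.

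  Conversely, let $R$ be balanced, and let $F$ be generated by $\set{a \oplus b}{a \R b}$. If $z \leq ab$, then $\neg a \leq a^{z} \leq a \to ab$, so $a^{z} \to b = a \oplus b$. Since also $a = a^{z} \to z$, we get
\begin{align} \label{eq: sum}
  a \R b \iff z \R (a \oplus b) \qquad \text{whenever } z \leq ab.
\end{align}
  Now suppose that $a \oplus b \in F$, say $a \oplus b \geq \bigwedge_{i=1}^{k} (a_{i} \oplus b_{i})$ with $a_{i} \R b_{i}$. Take $z$ below $ab$ and below each $a_{i} b_{i}$. By \eqref{eq: sum}, $z \R (a_{i} \oplus b_{i})$ for each $i$. Hence $z \R (a \oplus b)$, and $a \R b$ by \eqref{eq: sum} again.
\end{proof}

\section{Limits of the representation}

  In this last section we show that the features of Theorem~\ref{thm: divisible} do not extend to arbitrary bimodules. A restricted Nagata lattice over a finite bimodule is determined by one function from $M$ to $S$, and asymptotically this much information is needed.

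\begin{theorem}[The number of Nagata lattices over a bimodule] \label{thm: counting}
  Let $\nu(n)$ be the largest number of pairwise non-isomorphic restricted Nagata lattices which share a structural bimodule with $|S|, |M| \leq n$. Then
\begin{align*}
  n^{(1-o(1))n} \leq \nu(n) \leq n^{n}.
\end{align*}
  There is also a commutative integral residuated lattice $\algL$ with at most $n$ elements such that, for $0 \assign 1$, the algebra $\algL^{\bowtie}_{0}$ has at least $n^{(1/2-o(1))n}$ non-isomorphic full subalgebras. Consequently, for no $r$ is each restricted Nagata lattice determined up to isomorphism by its structural bimodule and $r$ subsets of each of its sorts.
\end{theorem}

\begin{proof}
  The upper bound follows from Proposition~\ref{prop: full}. For the lower bounds, take the largest $k$ with $k^{2} + 2k + 3 \leq n$. Then $k^{2} = n - O(\sqrt{n})$, and we may assume that $k \geq 2$. Let $\algK$ be the lattice with bottom $\bot$, top $t$, atoms $r_{1}, \dots, r_{k}, c_{1}, \dots, c_{k}$, and $k^{2}$ coatoms $p_{ij}$, where $p_{ij}$ lies above exactly the atoms $r_{i}$ and $c_{j}$. Each element is a join of atoms, so $\algK$ has at most $(2k)!$ automorphisms.

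  Obtain $\algL$ from $\algK$ by adding a new top element $1$ as a multiplicative unit and putting $ab \assign \bot$ for $a, b \in \algK$. This is a commutative integral residuated lattice, in which $b \to a \geq t$ for all $b \in \algK$ and $a \in \algL$.

  Let $\algS \assign \algL$, and let $\algM$ be the order dual of $\algK$, pointed by its least element $t$. Let $1$ act as the identity, and put $a \ast x = x \ast a \assign t$ for $a \in \algK$. The actions preserve all joins in each argument, so they are residuated. For a permutation $\pi$ of the coatoms of $\algK$, define $d\colon \algM \to \algS$ by
\begin{align*}
  dt & \assign \bot, & dp & \assign \pi p \text{ for coatoms } p, & dx & \assign t \text{ otherwise}.
\end{align*}
  This map is isotone. It preserves joins, because for incomparable $x, y$ both $d(x \vee y)$ and $dx \vee dy$ equal $t$. Since its values lie in $\algK$, we have $d(a \ast x) = \bot = a \cdot dx$ for $a \in \algK$, and $dx \ast y = t = x \ast dy$. Thus $d$ is a boundary map with $d0 \leq 1$, and we obtain $(k^{2})!$ full subalgebras of $\SMzero$. By Lemma~\ref{lemma: reduction}, an isomorphism between two of them comes from one of the at most $((2k)!)^{2} = n^{o(n)}$ automorphisms of the bimodule. This leaves $n^{(1-o(1))n}$ isomorphism types.

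  For twist products, let $\pi$ be an involution of the set of coatoms of $\algK$. Put $a \R x$ if $a \geq t$, or $x \geq t$, or $a$ is a coatom of $\algK$ and $x = \pi a$. This relation is symmetric, and each set $\set{x}{a \R x}$ is a principal filter. The equivalence $a \R (b \to x) \iff (b \to a) \R x$ is trivial for $b = 1$, while for $b \in \algK$ both sides are true. So $R$ is balanced. There are at least $\lfloor k^{2}/2 \rfloor!$ involutions, and we again divide by at most $((2k)!)^{2}$ automorphisms.

  Finally, there are at most $2^{2rn}$ ways to choose $r$ subsets of each sort, which is less than either lower bound for large $n$.
\end{proof}

  The semilattice $\algT(\algB)$ is given by a presentation, so the left adjoint is described by an inductive definition. This too is unavoidable.

\begin{theorem}[Undefinability of the left adjoint] \label{thm: undefinable}
  No first-order formula $\varphi(a,x)$ defines the least full subalgebra of $\SM$ in every cyclic pointed bimodule $\pair{\algS}{\algM}$.
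\end{theorem}

\begin{proof}
  Let $\algS$ be the ordered additive group $\mathbb{Z}$, let $\algM$ be the chain $\mathbb{Z}$ pointed by the integer $0$, and put $a \ast x = x \ast a \assign 2a + x$. Then $x \lS y = y \rS x = \lfloor (y-x)/2 \rfloor$. In $\algT(\algB)$ we have $[0,0] = \top$, and the third relation gives $[a,x] = [0, x - 2a]$. The fifth relation with $y = z = x + 1$ gives $[0, x+1] = [0,x]$. Hence $\algT(\algB)$ is trivial, and the least full subalgebra is all of $\SMzero$. A defining formula $\varphi$ would therefore make the sentence $\forall a \, \forall x \, (\eps a \leq x \to \varphi(a,x))$ true in $\algB$, and hence in each ultrapower of $\algB$.

  In a non-principal ultrapower over $\mathbb{N}$, consider the pairs $\pair{a}{x}$ such that $x - 2a$ lies below some standard integer. This set respects the relations of $\algT$. Only the fifth needs checking, and it holds because
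\begin{align*}
  z - 2 \lfloor (y-x)/2 \rfloor \qquad \text{and} \qquad x - 2 \lfloor (y-z)/2 \rfloor
\end{align*}
  both differ from $x + z - y$ by at most $1$. We thus obtain a full subalgebra which omits $\pair{0}{x}$ for infinite positive $x$, although $\eps 0 \leq x$. This is a contradiction.
\end{proof}

  It remains to account for the version of the adjunction without meets~\cite[Theorem~A]{prenosil+tsinakis25}. There $\algS$ is only a partially ordered semigroup and $\algM$ is a join semilattice. The \emph{Nagata posemigroup} $\SMzero$ has its order, the operations $\circ$, $\sigma$, $\gamma$, the constant $\iM 0$, the residuals $m \bs \gamma m'$ and $\gamma m' / m$, and the join of the image of $\gamma$.

\begin{fact} \label{fact: posemigroups}
  For each $n$ there are $2^{(n-1)^{2}}$ pairwise non-isomorphic restricted Nagata posemigroups with the same structural bimodule, both sorts of which have $n$ elements.
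\end{fact}

\begin{proof}
  Let $\algS$ and $\algM$ be $n$-element chains, let $0 \assign \bot$, and let all products and actions be constantly $\bot$. Then $\iS a = \pair{a}{\bot}$ and $\iM x = \pair{\top}{x}$. All products in $\SMzero$ equal $\pair{\bot}{\bot}$, and all residuals equal $\pair{\top}{\top}$. So each subset of $S \times M$ containing the $2n - 1$ pairs $\iS a$ and $\iM x$ is a subalgebra. An isomorphism between two such subalgebras acts componentwise by automorphisms of finite chains, so it is the identity.
\end{proof}

  Since $S \times M$ has only $2^{n^{2}}$ subsets, an equivalence for Nagata posemigroups must in general record about as much information as the subalgebra itself. It is the lattice structure that reduces this to the two maps $d$ and $e$.

\end{document}
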